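\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}

\begin{document}

\title[Aperiodicity does not determine the contact structure]
{Aperiodicity of the Reeb flow does not determine the contact structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

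\begin{abstract}
  The absence of periodic Reeb orbits is known to determine the
  diffeomorphism type of a compact contact manifold whose boundary
  is that of a neighbourhood of a subcritically isotropic sphere.
  We show that it does not determine the contact structure relative
  to the boundary, not even within the standard homotopy class and
  in the absence of trapped orbits. Examples exist in dimension $15$
  and in all odd dimensions at least $23$. They close up to contact
  manifolds that have no Stein filling, although they are supported
  by open books with subcritical page and smoothly trivial monodromy.
  They are built from, and detected by, exotic spheres.
\end{abstract}

\maketitle


\section{Introduction\label{sec:intro}}

Let $Q$ be a closed isotropic submanifold with trivial conformally
symplectic normal bundle in a contact manifold of dimension $2n+1$.
Near $Q$ the contact manifold looks like
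\[
Z:=\R\times T^*Q\times\C^{n-\dim Q}\,,\qquad
\alpha_Z:=\rmd b+\lambda_{\can}+\lambda_0\,,
\]
where $b\in\R$ and
$\lambda_0=\frac12\sum(x_j\rmd y_j-y_j\rmd x_j)$,
see \cite[Theorem 2.5.8]{gei08}.
Replace a disc bundle about $Q$ in $Z$ by an arbitrary compact strict
contact manifold $(M,\alpha)$ with the same germ along the boundary.
If this creates no periodic Reeb orbit, has anything been changed?

In dimension $3$ and for $Q$ a point, Eliashberg--Hofer \cite{eh94}
showed that the new contact form is diffeomorphic to the old one.
By the uniqueness of the tight ball \cite{eli92} the contact structure
on $M$ is then standard relative to the boundary.
In higher dimensions the question has been answered
at the level of smooth manifolds. For $n>\dim Q$ the
diffeomorphism type of $M$ was determined by
Geiges--Zehmisch \cite{gz16} if $Q$ is a point,
by Barth--Schneider--Zehmisch \cite{bsz} if $Q$ is a torus and $n\geq3$,
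and by Kwon--Wiegand--Zehmisch \cite{kwz} for a class of manifolds
that contains the products of spheres.
At the level of contact forms rigidity fails,
because of the trapped orbits found by
Geiges--R\"ottgen--Zehmisch \cite{grz14};
their form, however, defines the standard contact structure.

These results leave open the level in between, that of the
contact structure. The purpose of this work is to show that
rigidity fails there as well.


\subsection{Main result\label{subsec:mainres}}

Throughout, $n>\dim Q$, and all contact forms on $Z$ are
assumed to agree with $\alpha_Z$ outside a compact set.
Two of them are {\bf equivalent} if a compactly supported diffeomorphism
maps the kernel of one to the kernel of the other.
We call such a form $\alpha$
\begin{itemize}
\item
{\bf transient} if every Reeb orbit leaves every compact set
for good in both time directions,
so that there are neither periodic nor trapped orbits;
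\item
{\bf homotopically standard} if $\rmd\alpha$ is homotopic to
$\rmd\alpha_Z$ through $2$-forms of maximal rank,
relative to the complement of a compact set.
\end{itemize}
The second condition says that the almost contact structures are
homotopic with compact support.

\begin{thmintr}
\label{thm:main}
 \textup{(i)}
 Let $Q=S^d\times T^k$ with $d\geq6$ and $k\geq0$,
 and let $n>\dim Q$ satisfy $2n\equiv d \bmod 8$.
 Then $Z$ carries a transient, homotopically standard contact form
 that is not equivalent to $\alpha_Z$.

 \textup{(ii)}
 Let $\ell\geq5$ be a prime, $Q=S^d$ with $d=2\ell^2-2\ell-5$,
 and $n=d+1$. Then $Z$ carries at least $\ell$ pairwise inequivalent
 transient, homotopically standard contact forms.
\end{thmintr}

Part (i) applies for $n=7$ and for all $n\geq11$, and every value of
$n-\dim Q\geq1$ occurs. Part (ii) shows that the number of contact
structures is unbounded as the dimension grows.
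Restricting to a large disc bundle and rescaling one obtains
manifolds $(M,\alpha)$ as considered in \cite{bsz,kwz}.
They are diffeomorphic to the model relative to the boundary,
carry the standard almost contact structure,
and each Reeb orbit runs from boundary to boundary.
Yet they are not contactomorphic to the model relative to the boundary.
The smallest example lives on $S^6\times D^9$.

Closing up turns this relative statement into an absolute one.
Denote by $\xi_{\mathrm{st}}$ the contact structure that
$S^d\times S^{2n+1-d}$ inherits as the boundary of the subcritical
Stein manifold $T^*S^d\times\C^{n+1-d}$.

\begin{thmintr}
\label{thm:closed}
 Let $n>d\geq6$ and $2n\equiv d \bmod 8$.
 Then $S^d\times S^{2n+1-d}$ carries a contact structure that
 \begin{enumerate}
 \item is homotopic to $\xi_{\mathrm{st}}$ as an almost contact structure,
 \item is supported by an open book with subcritical page
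 $T^*S^d\times\C^{n-d}$ whose monodromy is smoothly isotopic to the
 identity with compact support, and
 \item is not Stein fillable.
 \end{enumerate}
\end{thmintr}

Subcritical Stein manifolds obey an $h$-principle \cite{ce12}.
Theorem \ref{thm:closed} shows that open books with such pages do not.
For topological restrictions on open books with flexible pages
we refer to Bowden--Crowley \cite{bc}.


\subsection{Reparametrising a cocore\label{subsec:idea}}

A family $h_w$, $w\in\C^{n-d}$, of diffeomorphisms of $\R^d$ with
compact support determines a homotopy sphere $\Sigma_h$ of dimension
$2n+1-d$. We write down a compactly supported symplectomorphism
$\varphi$ of $T^*S^d\times\C^{n-d}$ that preserves the coisotropic
plane $T^*_*S^d\times\C^{n-d}$ and acts on it by
$(p,w)\mapsto(h_w(p),w)$.
A Whitney trick shows that $\varphi$ is formally trivial,
and our contact form is one whose Reeb flow has monodromy $\varphi$.
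Were it equivalent to $\alpha_Z$, the diagonal in the coisotropic
plane would give a Legendrian plane that is isotopic to an exotic
reparametrisation of itself. The trace of the isotopy would be a
Lagrangian copy of $\Sigma_h$ in the cotangent bundle of the standard
sphere, contradicting a theorem of Abouzaid \cite{abo12}.

The idea of detecting symplectomorphisms by their action on
parametrised Lagrangians, with Abouzaid's theorem as the obstruction,
is due to Dimitroglou Rizell--Evans \cite{dre15}, and their paper is the
closest earlier work. They obtain non-contractible families of
symplectomorphisms of $T^*S^n$ from reparametrised Dehn twists,
and exotic mapping classes on $T^*(S^n\times S^1)$.
What is added here is the passage to subcritical manifolds
and from the monodromy to the contact structure it defines,
and the resulting obstruction to Stein fillings.
Trading parameters of a family for symplectic directions is in the
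spirit of the symplectic Gromoll map of Casals--Keating--Smith
\cite{cks18}.


\subsection{Relevance of the sphere\label{subsec:relsphere}}

The map $\varphi$ is a cotangent lift that is cut off logarithmically
in the fibre direction. The factor $S^d$ of $Q$ appears as the unit
sphere in that fibre, and $d\geq6$ is needed for our supply of families
$h_w$. The construction therefore says nothing if $Q$ is a point or a
torus. We do not settle these two cases, which are those of
\cite{gz16} and \cite{bsz}.


\section{A model monodromy\label{sec:monodromy}}

Until the proof of Theorem \ref{thm:main} we take $Q=S^d$ with
$d\geq6$. We abbreviate
\[
r:=n-d\geq1\,,\qquad m:=2n+1-d=d+2r+1\,.
\]


\subsection{The Liouville manifold\label{subsec:liouville}}

The model $(Z,\alpha_Z)$ is the contactisation of
\[
(V,\lambda_V):=\big(T^*S^d\times\C^r,\lambda_{\can}+\lambda_0\big)\,,
\qquad\omega:=\rmd\lambda_V\,.
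\]
Let $F\cong\R^d$ be the cotangent fibre over the north pole
$*\in S^d$ and put
\[
C:=F\times\C^r\cong\R^{m-1}\,.
\]
As a symplectic manifold $V$ is $T^*(S^d\times\R^r)$.
Write the points of $\R^n=\R^d\times\R\times\R^{r-1}$ as
$q=(q_1,q_2,q_3)$, set $q'=(q_1,q_2)$,
and split the momenta $p$ likewise.
Polar coordinates identify $S^d\times\R^r$ with
$\{q'\neq0\}\subset\R^n$, so that
\begin{equation}
\label{eq:polar}
V=T^*\R^n\setminus L\,,\qquad
L:=\{q'=0\}\cong\R^{m-2}\,,\qquad
C=\{q_1=0,\ q_2>0\}\,.
\end{equation}
The fibres of the projection $C\ra\C^r$ are the $p_1$-planes.


\subsection{Twisted spheres\label{subsec:twisted}}

Gluing two $m$-discs by an element $G$ of
$\Diff_c(\R^{m-1})\subset\Diff(S^{m-1})$ defines a homomorphism
$G\mapsto\Sigma(G)$ from $\pi_0\Diff_c(\R^{m-1})$ to the group
$\Theta_m$ of homotopy spheres.
We represent a class in $\pi_{2r}\Diff_c(\R^d)$ by a smooth family
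\[
h_{s,t}\,,\qquad(s,t)\in\R\times\R^{2r-1}\,,
\]
such that the diffeomorphism $(s,t,x)\mapsto(s,t,h_{s,t}(x))$
has compact support in $\{0<s<1,\ |t|<1,\ |x|<1\}$.
Its twisted sphere is denoted by $\Sigma_h$,
and $h\mapsto\Sigma_h$ is the Gromoll homomorphism.
The map $(s,t,x)\mapsto D_xh_{s,t}\oplus1$ defines a class
\[
[Dh]\in\pi_{m-1}\GL(d+1,\R)\,,
\]
which is additive in $h$. We call $h$ {\bf admissible} if $2[Dh]=0$.

\begin{lem}
\label{lem:supply}
 \textup{(i)}
 If $m\equiv1\bmod8$, there is an admissible $h$ such that $\Sigma_h$
 does not bound a parallelisable manifold.

 \textup{(ii)}
 If $r=1$ and $m=2\ell^2-2\ell-2$ for a prime $\ell\geq5$,
 then all $h$ are admissible,
 and there is one such that $\Sigma_h$ has order $\ell$.
\end{lem}

\begin{proof}
 (i) By Crowley--Schick--Steimle \cite[Theorem 1.1]{css18}
 there is an element of order two in $\pi_{m-7}\Diff_c(\R^6)$
 whose Gromoll image in $\Theta_m$ has non-zero $\alpha$-invariant,
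 and hence bounds no spin manifold.
 Regarding $d-6$ of the parameters as space variables gives a class
 $h\in\pi_{2r}\Diff_c(\R^d)$ with $2h=0$ and the same Gromoll image.

 (ii) Regarding one parameter at a time as a space variable
 factors the Gromoll map as
 \[
 \pi_2\Diff_c(\R^d)\lra\pi_1\Diff_c(\R^{d+1})\lra\Theta_{d+3}\,.
 \]
 The second arrow is onto by Cerf \cite{cer70}.
 The cokernel of the first injects into the fundamental group of the
 concordance space of $D^d$. As $d\geq35$, this group is $\Z/2$ by
 Igusa's stability theorem \cite{igu88} and the computation of the
 stable group, see \cite{rog02}.
 So the image contains all elements of odd order.
 For even $m$ the odd torsion of $\Theta_m$ is that of the cokernel
 of $J$ \cite{km63}, which in our degree contains Toda's element
 $\beta_1$ of order $\ell$.
 Finally, $[Dh]$ is the image of $h$ under the first arrow followed by
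 the derivative map
 $\pi_1\Diff_c(\R^{d+1})\ra\pi_{d+2}\GL(d+1,\R)$.
 The latter vanishes by Burghelea--Lashof \cite{bl74},
 cf.\ \cite[Section 1]{css23}.
\end{proof}


\subsection{A generating function\label{subsec:genfun}}

Choose a non-increasing smooth function $\beta$ with $\beta=1$ on
$(-\infty,0]$ and $\beta=0$ on $[1,\infty)$.
For $u\in[0,1]$ and $\varepsilon,\delta\in(0,1]$ define
a function of $(\tilde q,p)\in\R^n\times\R^n$ by
\[
S_u(\tilde q,p):=\langle\tilde q,p\rangle+
\big\langle\tilde q_1,\,h_{s,t}(p_1)-p_1\big\rangle\,,
\]
where
\[
s=u\,\beta\big(\varepsilon\log|\tilde q'|\big)\,,\qquad
t=(p_2,\delta p_3,\delta\tilde q_3)\,.
\]
The second summand of $S_u$ is smooth and has compact support
contained in $\{|\tilde q'|\leq\rme^{1/\varepsilon}\}$.
It vanishes identically for $u=0$,
and it vanishes on $\{|\tilde q'|\leq1\}$ for $u=1$.

\begin{lem}
\label{lem:graph}
 For suitable $\varepsilon$ and $\delta$ the equations
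 \[
 q=\partial_pS_u(\tilde q,p)\,,\qquad
 \tilde p=\partial_{\tilde q}S_u(\tilde q,p)
 \]
 define a compactly supported symplectic isotopy
 $\varphi_u\co(q,p)\mapsto(\tilde q,\tilde p)$ of $T^*\R^n$.
\end{lem}

\begin{proof}
 Fix $u$ and $\tilde q$. We have
 \[
 \partial_{\tilde q}S_u=\big(h_{s,t}(p_1),p_2,p_3\big)+E(p)\,,
 \]
 where $E$ comes from differentiating $s$ and $t$.
 The first summand is a diffeomorphism in $p$,
 and its inverse has a Lipschitz constant independent of
 $u,\tilde q,\varepsilon,\delta$.
 The inequality
 $|\tilde q_1|\,|\partial_{\tilde q}s|\leq\varepsilon\max|\beta'|$
 and the bound on the support show that the Lipschitz constant of $E$
 is at most a constant multiple of
 $\varepsilon+\delta\rme^{1/\varepsilon}$.
 Choosing first $\varepsilon$ and then $\delta$ small
 makes $p\mapsto\partial_{\tilde q}S_u$ a diffeomorphism.

 Hence $(\tilde q,p)\mapsto(\tilde q,\tilde p)$ is a diffeomorphism,
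 and the mixed Hessian of $S_u$ is invertible.
 It follows that $(\tilde q,p)\mapsto(q,p)$ is a local diffeomorphism
 of $\R^{2n}$. Being the identity outside a compact set,
 it is a diffeomorphism.
 The composite $\varphi_u$ is symplectic because
 $\tilde p\,\rmd\tilde q-p\,\rmd q=\rmd\big(S_u-\langle q,p\rangle\big)$.
\end{proof}

We have $\varphi_0=\id$, and $\varphi_1$ is the identity on
$\{|q'|\leq1\}$. By \eqref{eq:polar} the {\bf monodromy}
\[
\varphi:=\varphi_1
\]
is therefore a compactly supported symplectomorphism of $V$.

Setting $\tilde q_1=0$ in the defining equations gives
\begin{equation}
\label{eq:restriction}
\varphi_u(q,p)=\big(q,\,h_{s,t}(p_1),p_2,p_3\big)
\qquad\text{if }q_1=0\,.
\end{equation}
In particular, $\varphi$ restricts to a compactly supported
diffeomorphism
\[
G_h:=\varphi|_C
\]
of $C$ that commutes with the projection to $\C^r$.
On $C$ the parameter $s$ runs once through $[0,1]$ as $q_2$ runs through
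$(0,\infty)$. So, for a suitable orientation of $C$,
\[
\Sigma(G_h)=\Sigma_h\,.
\]


\subsection{The contact lift\label{subsec:lift}}

Since $H^1_c(V;\R)=0$, there is a compactly supported function $\sigma$
with $\varphi^*\lambda_V=\lambda_V-\rmd\sigma$. The map
\[
\tilde\varphi(b,x):=\big(b+\sigma(x),\varphi(x)\big)
\]
preserves $\alpha_Z$. The restriction of $\lambda_V$ to $C$ is pulled
back from $\C^r$ and is thus preserved by $G_h$. Hence $\sigma|_C=0$, and
\begin{equation}
\label{eq:lift}
\tilde\varphi(b,x)=\big(b,G_h(x)\big)\qquad\text{for all }x\in C\,.
\end{equation}


\section{The homotopy class\label{sec:homotopy}}

In this section $h$ is admissible.


\subsection{A Whitney trick\label{subsec:whitney}}

\begin{lem}
\label{lem:smooth}
 The path $\varphi_u$ is homotopic in $\Diff_c(\R^{2n})$, with fixed
 end points, to a path $\psi_u$ of diffeomorphisms that are the
 identity near $L$. In particular, $\psi_u$ is a compactly supported
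 smooth isotopy of $V$ from $\id$ to $\varphi$.
\end{lem}

\begin{proof}
 Restricting $\varphi_u$ and its normal derivative to $L$ gives a loop
 in the space of framed embeddings $L\ra\R^{2n}$ that are standard
 outside a compact set. By the parametrised isotopy extension and
 tubular neighbourhood theorems it suffices to show that this loop is
 freely homotopic to a constant loop.

 Use $p_1$ and $y=(p_2,p_3,q_3)$ as coordinates on $L$.
 By \eqref{eq:restriction} the loop of embeddings is
 $(p_1,y)\mapsto(h(p_1),y)$, where $h$ is short for $h_{u,t}$.
 Put $A:=D_{p_1}h$. Near $L$ we have $q_1=A^T\tilde q_1$,
 and $q_2-\tilde q_2$ is linear in $\tilde q_1$.
 So the framing is block triangular, and we may deform it into
 $A^{-T}\oplus1$ with respect to $\partial_{q_1},\partial_{q_2}$.

 Let $B\subset L$ be the product of the unit ball in $p_1$ with a ball
 in $y$ so large that $h(p_1)=p_1$ outside $B$.
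 Let $\chi$ be a compactly supported function on $L$ equal to $1$
 near $B$. First, give the embeddings the $q_1$-component
 $\tau\chi p_1$, with $\tau$ going from $0$ to $1$.
 They remain graphs over $L$, and the framing remains a framing.

 Second, keeping $\tau=1$, replace $h(p_1)$ by $(1-v)h(p_1)+vp_1$
 for $v\in[0,1]$. Outside $B$ nothing changes.
 By convexity the $L$-component still maps $B$ into $B$,
 and on $B$ the components $(q_1,y)$ recover the point $(p_1,y)$.
 So all these maps are embeddings.
 Over $B$ their normal bundle is the sum of $\R\partial_{q_2}$ and of
 the normal bundle within the $(p_1,q_1)$-space.
 The latter is trivialised by
 \[
 (\dot p_1,\dot q_1)\longmapsto
 \big((1-v)A+v\big)\dot q_1-\dot p_1\,.
 \]
 Wherever $A=1$, and everywhere for $v=1$, this sends
 $\partial_{q_1}$ to the standard basis.
 For $v=0$ it sends our framing to $AA^{-T}$,
 and we keep this matrix fixed as $v$ increases.

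 For $v=1$ the embedding is independent of $u$ and the framing is
 $AA^{-T}\oplus1$. By polar decomposition $A\mapsto A^{-T}$
 is homotopic to the identity, so this loop of framings represents
 $2[Dh]=0$.
\end{proof}


\subsection{A loop of $2$-forms\label{subsec:loop}}

\begin{lem}
\label{lem:forms}
 If $m\not\equiv0,7\bmod8$, then the loop $u\mapsto\psi_u^*\omega$ is
 contractible among non-degenerate $2$-forms on $V$ that equal
 $\omega$ outside a compact set.
\end{lem}

\begin{proof}
 Let $\varphi_{u,v}$ be the homotopy from $\varphi_{u,0}=\varphi_u$
 to $\varphi_{u,1}=\psi_u$. The forms
 $\omega_{u,v}:=\varphi_{u,v}^*\omega$ on $\R^{2n}$ equal $\omega$ on
 three sides of the square $[0,1]^2$ and $\psi_u^*\omega$ on the fourth.
 Their values at the points of $L\cong\R^{m-2}$ define a class
 \[
 o\in\pi_m\big(\GL^+(2n,\R)/\Sp(2n,\R)\big)=\pi_m(\SO/\U)\,;
 \]
 we are in the stable range since $m\leq2n-2$.
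 If $o=0$, the family can be deformed, relative to the boundary of the
 square, into one that equals $\omega$ near $L$.
 This is the desired contraction.

 Up to sign, the boundary of $o$ in $\pi_{m-1}\Sp(2n,\R)$ is
 represented by $D\varphi_u$ along $L$.
 By \eqref{eq:restriction} these matrices preserve the coisotropic
 subspace $TL$ and induce the identity on its symplectic reduction.
 The group of all such symplectic matrices is homotopy equivalent to
 $\GL(d+1,\R)$, via its action on the $(p_1,p_2)$-space.
 So the boundary of $o$ is the image of the torsion class $\pm[Dh]$
 in the torsion-free group $\pi_{m-1}\U$, and hence is zero.
 Therefore $o$ comes from $\pi_m\SO$.
 By Bott periodicity $\pi_m\SO=0$ for $m\equiv2,4,5,6$ and
 $\pi_m(\SO/\U)=0$ for $m\equiv1,3\bmod8$.
\end{proof}


\subsection{The contact form\label{subsec:form}}

Reparametrise $\psi_u$ to be constant near its ends and extend it to
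all $u\in\R$. Let $\mu\co\R\ra[0,1]$ be $0$ near $-\infty$
and $1$ near $+\infty$, with $|\mu'|\max|\sigma|<1$. Consider the
diffeomorphisms
\[
\Xi_1(b,x):=\big(b,\psi_b(x)\big)\,,\qquad
\Xi_2(b,x):=\big(b+\mu(b)\,\sigma(\varphi^{-1}(x)),\,x\big)
\]
of $Z$ and set
\[
\Xi_h:=\Xi_2\circ\Xi_1\,,\qquad\alpha_h:=\Xi_h^*\alpha_Z\,.
\]
There are $c_0>0$ and a compact set $K\subset V$ such that
\begin{equation}
\label{eq:ends}
\Xi_h=\id\ \text{ outside }[-c_0,\infty)\times K\,,\qquad
\Xi_h=\tilde\varphi\ \text{ on }\{b\geq c_0\}\,.
\end{equation}
Thus $\alpha_h=\alpha_Z$ outside a compact set.
For the constant family $h=\id$ we take $\Xi_h=\id$.

\begin{prop}
\label{prop:formal}
 The contact form $\alpha_h$ is transient.
 If $m\not\equiv0,7\bmod8$, it is homotopically standard.
\end{prop}

\begin{proof}
 The diffeomorphism $\Xi_h$ conjugates the Reeb flow of $\alpha_h$ to
 the flow of $\partial_b$, which proves the first claim.
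 As $\Xi_2$ preserves $\rmd\alpha_Z=\omega$, we have
 \[
 \rmd\alpha_h=\Xi_1^*\omega=\psi_b^*\omega+\rmd b\wedge\eta
 \]
 for a compactly supported $1$-form $\eta$.
 Scale $\eta$ down to zero and then apply Lemma \ref{lem:forms}.
 All forms in this homotopy are non-degenerate on the slices
 $\{b\}\times V$ and so have maximal rank.
\end{proof}


\section{A Legendrian isotopy problem\label{sec:legendrian}}


\subsection{The obstruction\label{subsec:obstruction}}

Call a homotopy $m$-sphere $\Sigma$ {\bf nearby} if it admits a
Lagrangian embedding into $T^*S^m$. This does not depend on the
orientation. We use two known facts about a nearby sphere $\Sigma$.
\begin{itemize}
\item[(A)]
If $m\equiv1\bmod4$, then $\Sigma$ bounds a parallelisable manifold.
This is the theorem of Abouzaid \cite{abo12}.
\item[(B)]
For every $m$ the sum $\Sigma\#\Sigma$ bounds a parallelisable manifold;
for even $m\geq6$ it is thus the standard sphere.
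See \cite[Section 1.1]{ag26}. The result is due to
Abouzaid--\'Alvarez-Gavela--Courte--Kragh,
and another proof was given by Porcelli--Smith.
\end{itemize}
Fact (B) enters only in Theorem \ref{thm:main}(ii).


\subsection{The trace\label{subsec:trace}}

Legendrian isotopies are understood to be isotopies of
\emph{parametrised} embeddings. They have compact support if they are
stationary outside a compact subset of the domain.
The following is the familiar passage from a Legendrian isotopy to a
Lagrangian concordance, cf.\ \cite{eg98}.

\begin{lem}
\label{lem:trace}
 Let $\iota$ be the zero section of the $1$-jet space
 $J^1\R^{m-1}$, and let $G\in\Diff_c(\R^{m-1})$.
 If $\iota$ and $\iota\circ G$ are Legendrian isotopic with compact
 support, then $\Sigma(G)$ is nearby.
\end{lem}

\begin{proof}
 Write the contact form as $\rmd z-y\,\rmd x$ and the isotopy as
 $(x_t,y_t,z_t)$, $t\in\R$, stationary for large $|t|$.
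 The function $\tau:=\dot z-\langle y,\dot x\rangle$ on
 $\R^{m-1}\times\R$ has compact support, and
 $\rmd z=y\,\rmd x+\tau\,\rmd t$. For $N>0$ the map
 \[
 \big(x,t\,;\ \rme^{Nt}y,\ \rme^{Nt}(Nz+\tau)\big)
 \co\R^{m-1}\times\R\lra T^*\R^m
 \]
 pulls the Liouville form back to $\rmd(\rme^{Nt}z)$.
 It preserves $t$, and on each slice it equals
 $(x_t,y_t,z_t+\tau/N)$ followed by a linear isomorphism.
 For large $N$ it is therefore a Lagrangian embedding.

 Outside a large cylinder $D^{m-1}\times[-T,T]$ it maps onto the
 corresponding part of the zero section, by $G\times\id$ above the
 cylinder and by the identity elsewhere.
 Adding the point at infinity gives a closed Lagrangian in $T^*S^m$.
 It consists of two discs glued by $G$.
\end{proof}


\subsection{The diagonal\label{subsec:diagonal}}

Consider the stabilisation
\[
(\hat Z,\hat\alpha_Z):=\big(Z\times\C^r,\alpha_Z+\lambda_0\big)\,.
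\]
A contactomorphism $\Gamma$ of $Z$ with
$\Gamma^*\alpha_Z=\rme^{g}\alpha_Z$ lifts to the contactomorphism
\[
\hat\Gamma(z,w):=\big(\Gamma(z),\rme^{g(z)/2}w\big)
\]
of $\hat Z$. Complex conjugation reverses the sign of $\lambda_0$.
Hence, for each $c\in\R$,
\[
j_c\co C=F\times\C^r\lra\hat Z\,,\qquad
j_c(p,w):=(c\,;p,w\,;\bar w)\,,
\]
is a Legendrian embedding. By \eqref{eq:lift}, and because $G_h$
preserves $w$,
\begin{equation}
\label{eq:diagonal}
(\tilde\varphi\times\id)\circ j_c=j_c\circ G_h\,.
\end{equation}

\begin{lem}
\label{lem:halfplane}
 Let $G\in\Diff_c(C)$. If $j_0$ and $j_0\circ G$ are Legendrian
 isotopic in $\hat Z$ with compact support, then $\Sigma(G)$ is nearby.
\end{lem}

\begin{proof}
 Choose unitary coordinates $x+\rmi y$ on $\C^{2r}$ in which
 $\Delta:=\{(w,\bar w)\}$ becomes $\{y=0\}$, and replace $b$ by
 $b+\frac12\langle x,y\rangle$. This identifies $\hat Z$ with the
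 contactisation of $T^*(S^d\times\R^{2r})$. In polar coordinates as in
 Section \ref{subsec:liouville}, now with $q_3\in\R^{2r-1}$,
 it becomes the open subset $\{q'\neq0\}$ of
 \[
 \big(\R\times T^*\R^{m-1},\ \rmd b+p\,\rmd q\big)\,.
 \]
 The image of $j_0$ is the half-plane
 $\{b=0,\ q_1=0,\ q_2>0,\ p_2=0,\ p_3=0\}$.

 The moving part of the isotopy sweeps out a compact subset of
 $\hat Z$. So it stays in $\{|q'|>\varrho,\ |b|<R\}$ for some
 $\varrho,R>0$. Choose a smooth function $\kappa$ with $\kappa=0$ on
 $[0,\infty)$ and $\kappa=R$ on $(-\infty,-\varrho]$.
 The Legendrian plane
 \[
 \Pi:=\big\{b=\kappa(q_2),\ q_1=0,\ p_2=-\kappa'(q_2),\ p_3=0\big\}
 \]
 extends the half-plane. Each point of the added half satisfies
 $|q'|\leq\varrho$ or $b=R$, so that this half is never met by the
 isotopy. We thus obtain a compactly supported Legendrian isotopy of
 $\Pi$ from the inclusion to its reparametrisation by $G$,
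 extended by the identity.
 With $z=b+\langle p_1,q_1\rangle-\kappa(q_2)$ the contact form reads
 \[
 \rmd z-q_1\,\rmd p_1+(p_2+\kappa')\,\rmd q_2+p_3\,\rmd q_3\,.
 \]
 This exhibits $\Pi$ as the zero section of the $1$-jet space of the
 $(p_1,q_2,q_3)$-space, and Lemma \ref{lem:trace} applies.
\end{proof}


\subsection{Inequivalence\label{subsec:inequivalence}}

\begin{prop}
\label{prop:inequivalent}
 Let $h$ and $h'$ be admissible. If $\alpha_h$ and $\alpha_{h'}$ are
 equivalent, then $\Sigma_{h'}-\Sigma_h\in\Theta_m$ is nearby.
\end{prop}

\begin{proof}
 Let $\Psi$ be a compactly supported diffeomorphism that maps
 $\ker\alpha_h$ to $\ker\alpha_{h'}$. Then
 $\Gamma:=\Xi_{h'}\circ\Psi\circ\Xi_h^{-1}$ is a contactomorphism of
 $(Z,\ker\alpha_Z)$. By \eqref{eq:ends}, with $c_0$ and $K$ enlarged,
 it is the identity outside $[-c_0,\infty)\times K$ and equals
 $\tilde\varphi'\circ\tilde\varphi^{-1}$ on $\{b\geq c_0\}$.
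 Let $T_c$ be translation by $c$ in the $b$-direction.
 The Legendrian embeddings
 \[
 T_{-c}\circ\hat\Gamma\circ j_c\,,\qquad c\in\R\,,
 \]
 all agree with $j_0$ outside the compact set $K\cap C$.
 They equal $j_0$ for $c<-c_0$, and by \eqref{eq:diagonal} they equal
 $j_0\circ G_{h'}\circ G_h^{-1}$ for $c>c_0$.
 Now apply Lemma \ref{lem:halfplane}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
 (i) The congruence says that $m\equiv1\bmod8$.
 Let first $k=0$ and take $h$ from Lemma \ref{lem:supply}(i).
 By Proposition \ref{prop:formal} the form $\alpha_h$ is transient and
 homotopically standard. By (A) the sphere $\Sigma_h$ is not nearby,
 so $\alpha_h$ is not equivalent to $\alpha_Z$ by
 Proposition \ref{prop:inequivalent}.

 For $0<k<r$ the manifold $T^k\times\R^{r-k}$ is diffeomorphic to an
 open set $O\subset\R^r$. After a translation and a dilation, $O$
 contains any given compact set. The model for $S^d\times T^k$ is thus
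 strictly contactomorphic to an open, Reeb invariant subset
 $\R\times T^*(S^d\times O)$ of the model for $S^d$ that contains the
 supports of $\Xi_h$ and of the homotopy in
 Proposition \ref{prop:formal}.
 Restrict $\alpha_h$ to this subset. An equivalence with $\alpha_Z$
 there would extend by the identity, which we have just excluded.

 (ii) Here $r=1$ and $m=2\ell^2-2\ell-2\equiv2\bmod4$.
 Take $h$ from Lemma \ref{lem:supply}(ii).
 The classes $0,h,\ldots,(\ell-1)h$ give $\ell$ transient,
 homotopically standard contact forms.
 The difference of any two of their homotopy spheres has odd order
 $\ell$ and by (B) is not nearby.
 Proposition \ref{prop:inequivalent} completes the proof.
\end{proof}


\section{Stein fillings\label{sec:fillings}}

Let again $Q=S^d$, and let $h$ be admissible.


\subsection{Closing up\label{subsec:closing}}

Equip $V\times\C$ with the Liouville form
$\lambda_V+a\,\rmd b-b\,\rmd a$, where $a+\rmi b\in\C$.
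The space of non-constant Liouville trajectories is
\[
(Y,\xi_{\mathrm{st}})\,,\qquad Y\cong S^d\times S^m\,.
\]
Its open subsets $Z_{\pm}=\{\pm a>0\}$ are parametrised by the slices
$\{a=\pm1\}$, and $Z_+$ is thereby identified with $(Z,\ker\alpha_Z)$.
Let $\xi_h$ be the contact structure that is $\ker\alpha_h$ on $Z_+$
and $\xi_{\mathrm{st}}$ elsewhere.

The argument of $a+\rmi b$ defines an open book supporting
$\xi_{\mathrm{st}}$ with page $V$ and trivial monodromy.
Its pages in $Z_+$ are the slices $\{b\}\times V$.
By \eqref{eq:ends}, passing to $\xi_h$ amounts to cutting along a page
and regluing with the contact lift of $\varphi$.
So $\xi_h$ is supported by the open book with page $V$ and monodromy
$\varphi^{\pm1}$, the sign being a matter of convention,
cf.\ \cite[Section 7.3]{gei08}.


\subsection{A loop of unknots\label{subsec:unknots}}

Let $\hat Y_h$ be the quotient of $S(Y,\xi_h)\times\C^r$ by its
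Liouville flow, where $S$ denotes the symplectisation.
This contact manifold is $Y\times\C^r$ with the form
$\alpha+\lambda_0$, for any contact form $\alpha$ defining $\xi_h$.
It has dimension $2m-1$. We write $\hat Z_{\pm}$ for the parts
over $Z_{\pm}$.

By a {\bf standard unknot} we mean the embedding of the unit sphere
$S^{m-1}\subset\R^{m-1}\times\R$ into a Darboux chart $J^1\R^{m-1}$
that is defined by the generating family
\[
(v,b)\longmapsto\tfrac23b^3+2\big(|v|^2-1\big)b
\]
with fibre variable $b$. Its front is the flying saucer.

\begin{lem}
\label{lem:unknot}
 There are a standard unknot $\Lambda$ in $\hat Y_h$, a reflection $R$
 of $S^{m-1}$, and a diffeomorphism $G$ of $S^{m-1}$, supported in a
 hemisphere and with $\Sigma(G)=\pm\Sigma_h$, such that
 $\Lambda\circ R$ and $\Lambda\circ G$ are Legendrian isotopic.
\end{lem}

\begin{proof}
 We begin with the standard contact structure.
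 The Lagrangian planes $F\times\Delta\times\rme^{\rmi\theta}\R$ in
 $T^*S^d\times\C^{2r}\times\C$ are invariant under the Liouville flow.
 They define Legendrian spheres
 \[
 \Lambda_\theta(p,w,t):=\big[p,w,\bar w,t\rme^{\rmi\theta}\big]\,,
 \qquad|\theta|\leq\pi/2\,,
 \]
 in $Y\times\C^r$, parametrised by the unit sphere of
 $F\times\C^r\times\R$. We have
 $\Lambda_{-\pi/2}=\Lambda_{\pi/2}\circ R$, where $R$ reverses $t$.
 For $|\theta|<\pi/2$ the part of $\Lambda_\theta$ in $\hat Z_+$ is the
 hemisphere $\{t>0\}$, and its image is that of $j_{\tan\theta}$.

 Fix $\theta_0<\pi/2$ with $\tan\theta_0$ large.
 For $|\theta|\geq\theta_0$ the sphere $\Lambda_\theta$ misses the
 region where the contact structure was altered,
 so it is Legendrian in $\hat Y_h$.
 For $|\theta|\leq\theta_0$ compose it with $\Xi_h^{-1}\times\id$ on
 the hemisphere $\{t>0\}$. This changes $\Lambda_\theta$ only on a
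 compact subset of that hemisphere and gives a Legendrian isotopy in
 $\hat Y_h$. By \eqref{eq:ends} and \eqref{eq:diagonal} it starts at
 $\Lambda_{-\theta_0}$ and ends at $\Lambda_{\theta_0}\circ G$,
 where $G$ is a copy of $G_h^{-1}$ in the hemisphere.
 Altogether $\Lambda_{\pi/2}\circ R$ is Legendrian isotopic to
 $\Lambda_{\pi/2}\circ G$ in $\hat Y_h$.

 It remains to move $\Lambda_{\pi/2}$ to a standard unknot outside
 $\hat Z_+$. Take a chart $q\in\R^d$ on $S^d$ centred at $*$, with
 momenta $p$, and unitary coordinates $x+\rmi y$ on $\C^{2r}$ with
 $\Delta=\{y=0\}$. Put
 \[
 H(p,x,b):=2b\rho\,,\qquad\rho:=\big(|p|^2+|x|^4+b^4\big)^{1/4}\,.
 \]
 Give $p$ weight $2$ and $x,b$ weight $1$. Then $H$ has weight $2$,
 so for $\tau\in[0,1]$ the Lagrangian graphs
 \[
 q=\tau\,\partial_pH\,,\qquad y=\tau\,\partial_xH\,,\qquad
 -2a=\tau\,\partial_bH
 \]
 over $\{\rho>0\}$ are invariant under the Liouville flow.
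 They define a Legendrian isotopy starting at $\Lambda_{\pi/2}$.
 Since $\partial_bH=2(\rho+b^4/\rho^3)$ is positive, for $\tau>0$
 the isotopy lies in the part of $\hat Z_-$ over the chart $\R^d$.
 On $\{a=-1\}$ the contact form is $\rmd z-q\,\rmd p-y\,\rmd x$ with
 $z=\langle p,q\rangle+\frac12\langle x,y\rangle-b$.
 So this part is the $1$-jet space of the space of all $v=(p,x)$.
 By Euler's identity the sphere for $\tau=1$ is the one defined by
 the generating family $H-2b$.

 Interpolate linearly between $H$ and $\frac23b^3+2|v|^2b$.
 Every function $H'$ in this path is odd in $b$.
 Its derivative $\partial_bH'$ is strictly increasing in $|b|$,
 and along every weighted ray it grows from $0$ to $\infty$ with
 positive derivative. Thus the fibre critical set
 $\{\partial_bH'=2\}$ is a transversely cut out sphere, which we
 parametrise along the weighted rays.
 Two distinct points of it with the same $v$ are of the form
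 $(v,\pm b)$ with $b>0$. Their critical values
 $\pm\int_0^b(\partial_bH'-2)$ are distinct.
 So we get an isotopy of Legendrian embeddings,
 and it ends at a standard unknot.
\end{proof}


\subsection{Non-fillability\label{subsec:nonfill}}

\begin{prop}
\label{prop:nonfill}
 If $(Y,\xi_h)$ is Stein fillable, then $\Sigma_h$ is nearby.
\end{prop}

\begin{proof}
 Let $W$ be a Stein filling. We first determine its topology.
 The inclusion $V\subset T^*\R^n$ in \eqref{eq:polar} corresponds to
 attaching a Weinstein handle of index $d+1$ whose cocore is $L$.
 Attaching this handle to the page changes the supported contact
 manifold by a surgery of the same index along an isotropic sphere in
 the binding, see \cite{vk17}.
 On the new page $T^*\R^n$ the monodromy is symplectically isotopic to
 the identity by Lemma \ref{lem:graph}, so the surgery yields the
 standard sphere. By the Eliashberg--Floer--McDuff theorem
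 \cite{mcd91}, the union of $W$ and a $(d+1)$-handle is a ball.
 Hence $W$ is homotopy equivalent to $S^d$,
 and $TW$ is trivial as a complex vector bundle.

 The completion of $W$ contains $S(Y,\xi_h)$. So $\hat Y_h$ is an open
 subset of the ideal contact boundary $Y'$ of the completion of
 $W\times\C^r$, a subcritical Weinstein manifold of dimension $2m$.
 In particular, the isotopy of Lemma \ref{lem:unknot} takes place
 in $Y'$.

 As $TW$ is trivial, Gromov's $h$-principle provides an isotropic
 $d$-sphere in $Y'$ with trivial conformally symplectic normal bundle
 that generates $\pi_dW$, see \cite[Section 6.3]{gei08}.
 After shrinking $\Lambda$ we may assume that it is a standard unknot
 in a small Darboux ball disjoint from this sphere.
 The trace of the isotopy has dimension at most $m$, and $d+m<2m-1$.
 A small contact isotopy therefore moves the isotropic sphere off the
 trace. Attach a thin Weinstein handle along it.
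 The result is a contractible subcritical Weinstein domain with simply
 connected boundary. By the $h$-cobordism theorem and the uniqueness
 theorem for subcritical Weinstein structures \cite[Chapter 14]{ce12}
 it is deformation equivalent to the standard ball $D^{2m}$.

 Thus $\Lambda\circ R$ and $\Lambda\circ G$ are Legendrian isotopic in
 the standard sphere $S^{2m-1}$. There a standard unknot is isotopic,
 up to an orthogonal reparametrisation, to the boundary of the real disc
 $D^m\subset D^{2m}$.
 Attaching a Weinstein handle along $\Lambda\circ R$ gives a domain with
 completion $T^*S^m$. Attaching it along $\Lambda\circ G$ gives a domain
 in which the real disc and the core of the handle form a Lagrangian
 copy of $\Sigma(G)=\pm\Sigma_h$.
 The attaching maps being Legendrian isotopic,
 the two completions are symplectomorphic.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:closed}}]
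 Take $\xi_h$ for $h$ as in Lemma \ref{lem:supply}(i).
 Part (1) follows from Proposition \ref{prop:formal},
 and part (2) from Section \ref{subsec:closing} and
 Lemma \ref{lem:smooth}.
 By (A) the sphere $\Sigma_h$ is not nearby,
 so Proposition \ref{prop:nonfill} gives part (3).
\end{proof}


\begin{thebibliography}{99}

\bibitem{abo12}
M. Abouzaid,
Framed bordism and Lagrangian embeddings of exotic spheres,
{\it Ann. of Math. (2)} {\bf 175} (2012), 71--185.

\bibitem{ag26}
D. \'Alvarez-Gavela,
Framed bordism of Lagrangian homotopy spheres via generating functions,
arXiv:2606.02409.

\bibitem{bsz}
K. Barth, J. Schneider, K. Zehmisch,
Symplectic dynamics of contact isotropic torus complements,
{\it M\"unster J. Math.} {\bf 12} (2019), 31--48.

\bibitem{bc}
J. Bowden, D. Crowley,
Contact open books with flexible pages,
arXiv:2106.06253.

\bibitem{bl74}
D. Burghelea, R. Lashof,
The homotopy type of the space of diffeomorphisms I, II,
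{\it Trans. Amer. Math. Soc.} {\bf 196} (1974), 1--50.

\bibitem{cks18}
R. Casals, A. Keating, I. Smith,
Symplectomorphisms of exotic discs,
arXiv:1703.05403.

\bibitem{cer70}
J. Cerf,
La stratification naturelle des espaces de fonctions
diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie,
{\it Publ. Math. IH\'ES} {\bf 39} (1970), 5--173.

\bibitem{ce12}
K. Cieliebak, Ya. Eliashberg,
{\it From Stein to Weinstein and Back},
Amer. Math. Soc. Colloq. Publ. {\bf 59} (2012).

\bibitem{css18}
D. Crowley, T. Schick, W. Steimle,
Harmonic spinors and metrics of positive curvature via the Gromoll
filtration and Toda brackets,
{\it J. Topol.} {\bf 11} (2018), 1077--1099.

\bibitem{css23}
D. Crowley, T. Schick, W. Steimle,
The derivative map for diffeomorphism of disks: an example,
arXiv:2012.13634.

\bibitem{dre15}
G. Dimitroglou Rizell, J. D. Evans,
Exotic spheres and the topology of symplectomorphism groups,
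{\it J. Topol.} {\bf 8} (2015), 586--602.

\bibitem{eli92}
Ya. Eliashberg,
Contact $3$-manifolds twenty years since J. Martinet's work,
{\it Ann. Inst. Fourier} {\bf 42} (1992), 165--192.

\bibitem{eg98}
Ya. Eliashberg, M. Gromov,
Lagrangian intersection theory: finite-dimensional approach,
{\it Amer. Math. Soc. Transl. Ser. 2} {\bf 186} (1998), 27--118.

\bibitem{eh94}
Ya. Eliashberg, H. Hofer,
A Hamiltonian characterization of the three-ball,
{\it Differential Integral Equations} {\bf 7} (1994), 1303--1324.

\bibitem{gei08}
H. Geiges,
{\it An Introduction to Contact Topology},
Cambridge Stud. Adv. Math. {\bf 109} (2008).

\bibitem{grz14}
H. Geiges, N. R\"ottgen, K. Zehmisch,
Trapped Reeb orbits do not imply periodic ones,
{\it Invent. Math.} {\bf 198} (2014), 211--217.

\bibitem{gz16}
H. Geiges, K. Zehmisch,
Reeb dynamics detects odd balls,
{\it Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 15} (2016), 663--681.

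\bibitem{igu88}
K. Igusa,
The stability theorem for smooth pseudoisotopies,
{\it $K$-Theory} {\bf 2} (1988), 1--355.

\bibitem{km63}
M. Kervaire, J. Milnor,
Groups of homotopy spheres I,
{\it Ann. of Math. (2)} {\bf 77} (1963), 504--537.

\bibitem{vk17}
O. van Koert,
Lecture notes on stabilization of contact open books,
{\it M\"unster J. Math.} {\bf 10} (2017), 425--455.

\bibitem{kwz}
M. Kwon, K. Wiegand, K. Zehmisch,
Diffeomorphism type via aperiodicity in Reeb dynamics,
arXiv:1910.03824.

\bibitem{mcd91}
D. McDuff,
Symplectic manifolds with contact type boundaries,
{\it Invent. Math.} {\bf 103} (1991), 651--671.

\bibitem{rog02}
J. Rognes,
Two-primary algebraic $K$-theory of pointed spaces,
{\it Topology} {\bf 41} (2002), 873--926.

\end{thebibliography}

\end{document}
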